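\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Cexp}{\mathcal{C}^{\exp}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Int}{Int}

\title[Integration by averaging]
{Integration of Oscillatory and Subanalytic Functions by Averaging}
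\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cluckers, Comte, Miller, Rolin and
Servi that their class $\Cexp$, built from globally subanalytic functions
and their complex exponentials, is stable under parametric integration.
One averaging estimate replaces both the preparation theorem for $\Cexp$
and the theory of uniform distribution modulo $1$. Stability under
pointwise limits and under the Fourier--Plancherel transform follows from
the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of
\cite{CCMRS}, which describes the functions obtained by parametric
integration from globally subanalytic amplitudes and phases.

\begin{defn}
A set or a map is called \textbf{\emph{subanalytic}} if it is globally
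subanalytic, that is, definable in the o-minimal structure
$\RR_{\mathrm{an}}$. We write $\cS(X)$ for the algebra of real subanalytic
functions on a subanalytic set $X$.
\end{defn}

In the absence of oscillation, integration only creates logarithms. After
the work of Comte, Lion and Rolin \cite{LR98,CLR}, Cluckers and Miller
\cite{CM} showed that the polynomials in subanalytic functions and their
logarithms, called constructible functions, are stable under integration.
Cluckers, Comte, Miller, Rolin and Servi \cite{CCMRS} then added the
functions $\ee^{\ii\phi}$ with $\phi$ subanalytic. They proved that one
further family of one-variable integrals suffices to obtain a stable class,
denoted by $\Cexp$ (Theorem \ref{thm:main} below).

The difficulty is that a function of $\Cexp$ is itself given by oscillatory
integrals and may be integrable only because of cancellation, so that
Fubini's theorem does not apply. In \cite{CCMRS} this is overcome in two
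steps. A preparation theorem for $\Cexp$ separates absolutely convergent
terms from explicit oscillating monomials, and the theory of continuously
uniformly distributed maps shows that the non-integrable monomials cannot
compensate each other. The later extension to complex powers by Cluckers,
Comte and Servi \cite{CCS} relies on the same two tools.

We use neither of them. We truncate the integral, in all its variables at
once, at a height $R$. The truncated integral is a sum
\[
\sum_{r,s}F_{r,s}(x)R^{r}(\log R)^{s}+w_x(R)+o(1),
\qquad F_{r,s}\in\Cexp(X),
\]
where $w_x$ collects the contributions whose phase exceeds a small power of
$R$ in absolute value. We never determine the shape of $w_x$. We only show
that repeated averaging in $R$ makes it tend to zero (Proposition
\ref{prop:average}), which is a statement without parameters. Averaging
preserves limits, so the integral equals $F_{0,0}(x)$ whenever it exists.

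Besides basic o-minimality, we quote two results: the Lion--Rolin
preparation theorem for subanalytic functions \cite{LR97} and the theorem
of \cite{CM} just mentioned. Neither involves oscillation, and both are
also used in \cite{CCMRS}. No result of \cite{CCMRS} is assumed.

Several ideas come from earlier work. From \cite{CCMRS} we take the use of
integration by parts, the function $K$ below, and the observation that on
an interval of bounded length around $z$ the function $\ee^{\ii t}$ is
$\ee^{\ii z}$ times a subanalytic function. The presentation of a function
as a single integral $\int G(x,t)\ee^{\ii t}\dd t$ appears in
\cite[Section 2]{CCS} and \cite[Section 2]{ACRS}; the latter also uses
subanalytic weights to make such integrals jointly integrable. Basu, Guo,
Zhang and Zorin-Kranich \cite{BGZZ} bound integrals of this form by
$\sup|G|$, using o-minimality to control the changes of monotonicity of
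$G$. Their estimate is the first step in the proof of Proposition
\ref{prop:average}. Removing oscillation by iterated means and keeping a
finite part is classical, in the tradition of Ces\`aro and Hadamard (see
\cite{Hardy} for summability methods). Our contribution is the iteration in
Proposition \ref{prop:average} and the reduction of the theorem to it.

\section{Notation, main results and plan of the proof}\label{s:main}

Throughout, $X$ is a subanalytic set and $\chi_E$ is the characteristic
function of a set $E$. We use the conventions $\log0=0$ and $0^0=1$.

\begin{defn}
Let $\cC(X)$ be the $\CC$-algebra generated by $\cS(X)$ and the functions
$\log h$ with $h\in\cS(X)$, $h>0$. Its elements are called
\textbf{\emph{constructible}}.
\end{defn}

Since $|\log h|\le h+1/h$, the modulus of a constructible function has a
subanalytic majorant. The following result is stated in \cite{CM} for real
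functions, and we apply it to real and imaginary parts.

\begin{thm}[{Cluckers--Miller \cite[Theorem 1.3]{CM}}]\label{thm:CM}
If $g\in\cC(X\times\RR^n)$ and $g(x,\cdot)\in L^1(\RR^n)$ for every
$x\in X$, then $x\mapsto\int_{\RR^n}g(x,y)\dd y$ belongs to $\cC(X)$.
\end{thm}

\begin{defn}[{\cite[Definitions 2.5 and 2.7]{CCMRS}}]
For $\ell\in\NN$ and $h\in\cS(X\times\RR)$ with $h(x,\cdot)\in L^1(\RR)$
for every $x\in X$, put
\[
\gamma_{h,\ell}(x)=\int_\RR h(x,t)(\log|t|)^\ell\,\ee^{\ii t}\dd t.
\]
This integral converges absolutely, by the Puiseux expansions of
$h(x,\cdot)$ at $0$ and $\pm\infty$. The class $\Cexp(X)$ consists of the
finite sums of functions $c\,\ee^{\ii\phi}\gamma_{h,\ell}$ with
$c\in\cC(X)$ and $\phi\in\cS(X)$.
\end{defn}

In \cite{CCMRS} the coefficients $c$ are real. This gives the same class,
because $\ii=\ee^{\ii\pi/2}$. The function $K=\frac12\chi_{[-\pi/2,\pi/2]}$
satisfies
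\begin{equation}\label{eq:K}
\int_\RR K(t-s)\,\ee^{\ii t}\dd t=\ee^{\ii s}\qquad(s\in\RR).
\end{equation}
Hence $1=\gamma_{K,0}$. So $\Cexp(X)$ contains the functions
$c\,\ee^{\ii\phi}$, and it is stable under multiplication by them.

For $f\colon X\times\RR^n\to\CC$, let
$\Int(f,X)=\{x\in X:f(x,\cdot)\in L^1(\RR^n)\}$. The result to be proved is
\cite[Theorem 2.12]{CCMRS}.

\begin{thm}[Stability under integration]\label{thm:main}
For every $n\in\NN$ and $f\in\Cexp(X\times\RR^n)$ there is $F\in\Cexp(X)$
with
\[
F(x)=\int_{\RR^n}f(x,y)\dd y\qquad\text{for all }x\in\Int(f,X).
\]
\end{thm}

Its consequences are drawn as in
\cite[Corollary 2.13 and Remarks 2.14]{CCMRS}.

\begin{cor}
The system $\Cexp$ is the smallest system of $\CC$-algebras that is stable
under parametric integration and contains $\phi$ and $\ee^{\ii\phi}$ for
every real subanalytic function $\phi$. It is stable under parametric
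Fourier transforms of integrable functions.
\end{cor}

\begin{proof}
The product $\gamma_{h,\ell}\gamma_{h',\ell'}$ is the integral in $t$ of
$\gamma_{h,\ell}(x)h'(x,t)(\log|t|)^{\ell'}\ee^{\ii t}$. So $\Cexp(X)$ is
an algebra by Theorem \ref{thm:main}. Any system as in the statement
contains $\log h=\int_1^h\mathrm{d}t/t$ for subanalytic $h>0$, and hence
every $\gamma_{h,\ell}$. The last assertion follows from Theorem
\ref{thm:main}, since the Fourier transform has a subanalytic phase.
\end{proof}

We now reduce Theorem \ref{thm:main} to a statement about limits.

\begin{defn}
A \textbf{\emph{kernel over $X$}} is a function $G\in\cC(X\times\RR)$ for
which there is $b\in\cS(X)$, called a \textbf{\emph{bound}} for $G$, with
\[
\sup_{t\in\RR}|G(x,t)|+\int_\RR|G(x,t)|\dd t\le b(x)\qquad(x\in X).
\]
Whenever $G(x,\cdot)$ is integrable, we write
$\widehat G(x)=\int_\RR G(x,t)\,\ee^{\ii t}\dd t$.
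\end{defn}

\begin{lem}\label{lem:kernel}
Every $f\in\Cexp(X)$ equals $\widehat G$ for some kernel $G$ over $X$.
\end{lem}

\begin{proof}
By additivity we may take $f=c\,\ee^{\ii\phi}\gamma_{h,\ell}$. By Theorem
\ref{thm:CM}, the functions
\begin{align*}
G(x,t)&=c(x)\int_\RR h(x,s)(\log|s|)^\ell\,K(t-s-\phi(x))\dd s,\\
I(x)&=\int_\RR\bigl|h(x,s)(\log|s|)^\ell\bigr|\dd s
\end{align*}
are constructible. Fubini's theorem and \eqref{eq:K} give $\widehat G=f$.
Since $\sup K+\int K\le3$, any subanalytic majorant of $3|cI|$ is a bound
for $G$.
\end{proof}

\begin{thm}[Limits]\label{thm:limit}
Let $G$ be a kernel over $X\times\RR$. There is $F\in\Cexp(X)$ such that
$F(x)=\lim_{R\to+\infty}\widehat G(x,R)$ for every $x\in X$ at which this
limit exists in $\CC$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem
\ref{thm:limit}]
Write $f=\widehat G$, where $G$ is a kernel over $X\times\RR^n$ with bound
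$b$. Put
\[
E_{x,R}=\{y\in\RR^n:|y|\le R,\ b(x,y)\le R\},\qquad
G_1(x,R,t)=\int_{E_{x,R}}G(x,y,t)\dd y.
\]
Here we integrate a bounded function over a bounded set, so $G_1$ is
constructible by Theorem \ref{thm:CM}. It is a kernel over $X\times\RR$,
with bound $2^n|R|^{n+1}$. Moreover $G(x,\cdot,\cdot)$ is integrable on
$E_{x,R}\times\RR$, so Fubini's theorem gives
\[
\widehat{G_1}(x,R)=\int_{E_{x,R}}f(x,y)\dd y.
\]
The sets $E_{x,R}$ increase to $\RR^n$ as $R\to+\infty$. For
$x\in\Int(f,X)$, the right side therefore tends to
$\int_{\RR^n}f(x,y)\dd y$ by dominated convergence. Apply Theorem
\ref{thm:limit} to $G_1$.
\end{proof}

\begin{rem}
By Lemma \ref{lem:kernel}, Theorem \ref{thm:limit} also gives the stability
of $\Cexp$ under pointwise limits, first proved in
\cite[Proposition 7.7]{CCMRS}. That proposition and
\cite[Theorem 2.20]{CCMRS} also describe the loci of convergence, and of
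integrability in one variable, as zero sets. Our argument does not need
these descriptions, and we do not reprove them.
\end{rem}

The remaining sections are organized as follows. Section \ref{s:prep}
collects the facts we need on constructible functions. Section
\ref{s:average} contains the averaging estimate. Theorem \ref{thm:limit} is
proved in Section \ref{s:proof}, which completes the proof of Theorem
\ref{thm:main}. Section \ref{s:plancherel} is an application to the
Fourier--Plancherel transform.

\section{Expansions of subanalytic and constructible functions}
\label{s:prep}

The material of this section is standard. We begin with two consequences of
the monotonicity and cell decomposition theorems
\cite[Chapters 3 and 7]{vdD}.

\begin{rems}\label{rem:omin}\leavevmode
\begin{enumerate}
\item\label{it:sing} If $h\in\cS(X\times\RR)$, there are
$z_1,\dots,z_q\in\cS(X)$ such that $h(x,\cdot)$ is $C^1$ on
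$\RR\setminus\{z_1(x),\dots,z_q(x)\}$ for every $x\in X$.
\item\label{it:var} If $g\in\cC(X\times\RR)$, its real and imaginary parts
are definable in $\RR_{\mathrm{an},\exp}$, which is o-minimal \cite{DMM}.
Hence, for every $x$, the line splits into points and intervals, bounded in
number independently of $x$, on which both parts of $g(x,\cdot)$ are
monotone. In particular, the total variation of $g(x,\cdot)$ is at most
$C\sup_t|g(x,t)|$, with $C$ independent of $x$.
\end{enumerate}
\end{rems}

We state the preparation theorem of \cite{LR97} in the form given in
\cite[Theorem 2.4 and Remark 2.5]{CM}. A \emph{band} over a subanalytic set
$B\subseteq X$ is a set $\{(x,t):x\in B,\ \alpha(x)<t<\beta(x)\}$, where
$\alpha<\beta$ are subanalytic, and $\alpha\equiv-\infty$ or
$\beta\equiv+\infty$ is allowed.

\begin{thm}[Lion--Rolin]\label{thm:LR}
Given finitely many functions in $\cS(X\times\RR)$, there is a finite
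partition of $X\times\RR$ into bands and graphs of subanalytic functions of
$x$ with the following property. For each band, over $B$ say, there is
$\theta\in\cS(B)$ whose graph misses the band, with $\theta=0$ if the band
has unbounded fibres, such that on the band each given function has the
form
\[
a_0(x)\,|t-\theta(x)|^{r_0}\,U(\varphi(x,t)),\qquad
\varphi(x,t)=\bigl(a_j(x)|t-\theta(x)|^{r_j}\bigr)_{1\le j\le q}.
\]
Here $a_j\in\cS(B)$, $r_j\in\QQ$, the map $\varphi$ is bounded, and $U$ is
analytic and nowhere zero on a neighbourhood of the closure of the image of
$\varphi$.
\end{thm}

\begin{defn}
A \textbf{\emph{monomial}} is a function $m(R)=R^r(\log R)^s$ with
$r\in\QQ$, $r\ge0$ and $s\in\NN$. The symbol $\sum_m$ denotes a sum over a
finite set of monomials which contains $m=1$ and does not depend on any
parameter.
\end{defn}

\begin{lem}\label{lem:prep}
Let $h\in\cS(X\times\RR)$ and $g\in\cC(X\times\RR)$.
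\begin{enumerate}
\item\label{it:puiseux} There are integers $d,p\ge1$ and functions
$h_k\in\cS(X)$ such that, for each $x$ and all large $t$, $h(x,t)$ is the
sum of the convergent series $\sum_{k\le pd}h_k(x)t^{k/d}$.
\item\label{it:log} The function $g$ is a finite sum
\[
g(x,t)=\sum_jc_j(x)\,h_j(x,t)\,(\log|t-\theta_j(x)|)^{\ell_j},
\]
with $c_j\in\cC(X)$, $h_j\in\cS(X\times\RR)$, $\theta_j\in\cS(X)$ and
$\ell_j\in\NN$.
\item\label{it:exp} There are $\delta>0$, $c_m\in\cC(X)$ and $a\in\cS(X)$,
$a\ge1$, such that
\[
\Bigl|g(x,R)-\sum_mc_m(x)m(R)\Bigr|\le R^{-\delta}
\qquad\text{whenever }R>a(x).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{it:puiseux}) Prepare $h$, and let $d$ be a common denominator of all
the exponents. On a band that is unbounded above we have $\theta=0$, and
the boundedness of $\varphi$ forces $r_j\le0$ whenever $j\ge1$ and
$a_j(x)\ne0$. Thus $U(\varphi(x,t))$ is an analytic function of $t^{-1/d}$
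near $0$, which gives the series. Its coefficients are obtained
successively as limits of subanalytic functions, so they are subanalytic.

(\ref{it:log}) Prepare the functions whose logarithms occur in $g$. On a
band, each of these logarithms becomes
\[
\log|a_0(x)|+r_0\log|t-\theta(x)|+\log|U(\varphi(x,t))|.
\]
The last term is subanalytic, since $|U\circ\varphi|$ stays in a compact
subset of $(0,+\infty)$. Multiplying out gives the required form on the
band. On a graph, $g$ is a constructible function of $x$. Extend all the
data by zero and sum over the partition.

(\ref{it:exp}) For $R$ beyond a subanalytic function of $x$, only the bands
that are unbounded above contribute to the sum just constructed. There
$g(x,R)=\sum_jc_j(x)h_j(x,R)(\log R)^{\ell_j}$. Expand the $h_j$ by
(\ref{it:puiseux}), with a common $d$. The terms with nonnegative exponents
give $\sum_mc_m(x)m(R)$. The remainder $\rho_j$ of $h_j$ is subanalytic,
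and is $O(R^{-1/d})$ for each $x$. Put $\delta=1/(3d)$, and let $b_j$ be a
subanalytic majorant of $|c_j|$. For $R$ beyond a constant, the error is at
most $R^\delta\sum_jb_j(x)|\rho_j(x,R)|$. This function is subanalytic, and
is $O(R^{-2\delta})$ for each $x$. So it is at most $R^{-\delta}$ beyond a
threshold which is subanalytic in $x$.
\end{proof}

\section{Averaging oscillating germs}\label{s:average}

There are no parameters in this section. All germs are taken at
$R=+\infty$.

\begin{defn}
A germ $w$ is \textbf{\emph{oscillating}} if $w=\widehat g$, where $g$ is a
kernel over a half-line $[R_0,+\infty)$ and, for some $\varepsilon>0$,
\[
g(R,t)=0\qquad\text{whenever }|t|<R^\varepsilon.
\]
We write $\cW$ for the vector space of oscillating germs.
\end{defn}

\begin{rem}\label{rem:W}
The space $\cW$ is stable under multiplication by constructible functions
of $R$, and under the substitutions $R\mapsto R^q$ with $q\in\QQ$, $q>0$.
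By \eqref{eq:K} it contains $\ee^{\pm\ii R}$, with kernel $K(t\mp R)$.
\end{rem}

For a measurable, locally bounded germ $u$, put
$Mu(R)=\int_R^{R+1}u(s)\dd s$. For integers $k,N\ge1$, let $M_{k,N}u$ be
the result of applying $M^N$ to $R\mapsto u(R^k)$. These means are linear
and preserve finite limits.

\begin{prop}[Averaging]\label{prop:average}
For every $w\in\cW$ there are $k,N\ge1$ such that $M_{k,N}w(R)\to0$ as
$R\to+\infty$.
\end{prop}

\begin{proof}
Say that a germ $u$ has \emph{order} $A\in\ZZ$ if $u=\widehat g$ for some
$g\in\cC([R_0,+\infty)\times\RR)$, with $R_0\ge1$, such that for some
$C,c>0$ and all $R\ge R_0$,
\[
g(R,\cdot)\in L^1(\RR),\qquad\sup_t|g(R,t)|\le CR^A,\qquad
g(R,t)=0\ \text{ for }|t|<cR^4.
\]
Subanalytic functions of $R$ grow at most polynomially. So if
$k\varepsilon\ge4$, then $w(R^k)$ has some order $A\ge0$. We prove the
following claim, which gives $M_{k,A+1}w=O(1/R)$.

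\medskip
\noindent\emph{Claim. If $u$ has order $A$, then $u=O(R^A)$ and $Mu$ has
order $A-1$.}
\medskip

The constants implied by $\lesssim$ below are independent of $R$ and $t$.
Put
\[
D(R,t)=\tfrac12\bigl(g(R,t)-g(R,t+\pi)\bigr).
\]
Then $|D|\lesssim R^A$, and $\widehat D=\widehat g=u$ because
$\ee^{-\ii\pi}=-1$. By Remark \ref{rem:omin}(\ref{it:var}), the total
variation of $g(R,\cdot)$ is $\lesssim R^A$. Hence
\begin{equation}\label{eq:L1}
\int_\RR|D(R,t)|\dd t
=\frac12\int_0^\pi\sum_{j\in\ZZ}
\bigl|g(R,t+j\pi)-g(R,t+(j+1)\pi)\bigr|\dd t\lesssim R^A.
\end{equation}
This proves that $u=O(R^A)$. Now consider
\[
H(t)=\int_{R_0}^{+\infty}|D(R,t)|^2\,R^{-2A-2}\dd R.
\]
The integrand is constructible and $\lesssim R^{-2}$, so $H$ is
constructible by Theorem \ref{thm:CM}. In particular $H$ is monotone near
$+\infty$ and near $-\infty$. By \eqref{eq:L1} we have
$\int_\RR|D(R,t)|^2\dd t\lesssim R^{2A}$, so $H$ is integrable by Tonelli's
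theorem. Monotonicity and integrability together give
\begin{equation}\label{eq:H}
H(t)\lesssim1/|t|\qquad\text{for large }|t|.
\end{equation}

The function $g_1(R,t)=\int_R^{R+1}D(s,t)\dd s$ is constructible, again by
Theorem \ref{thm:CM}. By \eqref{eq:L1} and Fubini's theorem,
$g_1(R,\cdot)$ is integrable and $\widehat{g_1}=Mu$. Let $R$ be large. If
$|t|<cR^4/2$, then $g_1(R,t)=0$. Otherwise, the Cauchy--Schwarz inequality
and \eqref{eq:H} give
\[
|g_1(R,t)|^2\le\int_R^{R+1}|D(s,t)|^2\dd s
\lesssim R^{2A+2}H(t)\lesssim R^{2A-2}.
\]
Thus $Mu$ has order $A-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{s:proof}

We first attach a value in $\Cexp$ to certain one-variable integrals that
may diverge. This is the only step that produces the functions
$\gamma_{h,\ell}$.

\begin{lem}\label{lem:parts}
Let $u(x,t)=h(x,t)(\log|t-\theta(x)|)^\ell$, where $h\in\cS(X\times\RR)$,
$\theta\in\cS(X)$ and $\ell\in\NN$. Suppose that $h(x,\cdot)$ is locally
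bounded for every $x$. Then there is $\Gamma\in\Cexp(X)$ such that, for
every $x\in X$, the germ
\[
R\longmapsto\int_{-R}^Ru(x,t)\,\ee^{\ii t}\dd t-\Gamma(x)
\]
belongs to $\cW$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:prep}(\ref{it:puiseux}), applied to $h(x,\pm t)$, there
is an integer $p$ such that $h(x,t)=O(|t|^p)$ at $\pm\infty$ for every $x$.
We argue by induction on $p$, for all $\ell$ at once.

If $p\le-2$, take
\[
\Gamma(x)=\int_\RR u(x,t)\,\ee^{\ii t}\dd t
=\ee^{\ii\theta(x)}\gamma_{\tilde h,\ell}(x),\qquad
\tilde h(x,t)=h(x,t+\theta(x)).
\]
The germ in question is $-\int_{|t|>R}u(x,t)\ee^{\ii t}\dd t$, which lies
in $\cW$.

If $p>-2$, use Remark \ref{rem:omin}(\ref{it:sing}) to choose $T\in\cS(X)$,
$T>|\theta|$, such that $h(x,\cdot)$ is $C^1$ near every $t$ with
$|t|\ge T(x)$. By the first case, applied to $h\chi_{\{|t|\le T\}}$, the
integral over $|t|\le T(x)$ belongs to $\Cexp(X)$. For $R>T(x)$,
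\[
\int_{T\le|t|\le R}u\,\ee^{\ii t}\dd t
=-\ii\bigl[u\,\ee^{\ii t}\bigr]_T^R
-\ii\bigl[u\,\ee^{\ii t}\bigr]_{-R}^{-T}
+\ii\int_{T\le|t|\le R}\partial_tu\;\ee^{\ii t}\dd t.
\]
The boundary terms at $\pm T(x)$ belong to $\Cexp(X)$. Those at $\pm R$
belong to $\cW$, by Remark \ref{rem:W}. Finally,
\[
\partial_tu=\partial_th\,(\log|t-\theta|)^\ell
+\frac{\ell h}{t-\theta}\,(\log|t-\theta|)^{\ell-1},
\]
where the second term is absent if $\ell=0$. Extend $\partial_th$ and
$\ell h/(t-\theta)$ from $|t|\ge T(x)$ by zero. These functions are
subanalytic and locally bounded in $t$, and they are $O(|t|^{p-1})$ by the
Puiseux expansion of $h$. The induction hypothesis applies to both terms.
\end{proof}

\begin{prop}\label{prop:expansion}
Let $G$ be a kernel over $X\times\RR$. There are $F_m\in\Cexp(X)$ such
that, for every $x\in X$, there is $w_x\in\cW$ with
\begin{equation}\label{eq:expansion}
\widehat G(x,R)=\sum_mF_m(x)\,m(R)+w_x(R)+o(1)\qquad(R\to+\infty).
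\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:prep}(\ref{it:exp}) in the variable $R$, with
parameters $(x,t)$. We obtain $\delta>0$, constructible functions $c_m$ and
a subanalytic function $a$ such that
\begin{equation}\label{eq:G}
\Bigl|G(x,R,t)-\sum_mc_m(x,t)m(R)\Bigr|\le R^{-\delta}
\qquad\text{whenever }R>a(x,t).
\end{equation}
By Lemma \ref{lem:prep}(\ref{it:log}), write
\begin{equation}\label{eq:cm}
c_m(x,t)=\sum_jc_{mj}(x)\,h_{mj}(x,t)\,
(\log|t-\theta_{mj}(x)|)^{\ell_{mj}}.
\end{equation}
By Remark \ref{rem:omin}(\ref{it:sing}), there are $z_1,\dots,z_q\in\cS(X)$
such that $a(x,\cdot)$ and all the $h_{mj}(x,\cdot)$ are continuous away
from the points $z_\nu(x)$. Put
\[
\Omega=\{(x,t):|t-z_\nu(x)|\ge1\text{ for all }\nu\},
\]
and partition the complement of $\Omega$ into subanalytic sets
$V_1,\dots,V_q$ such that $|t-z_\nu(x)|<1$ on $V_\nu$. We show that each of
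these sets contributes to $\widehat G$ an expression of the form
\eqref{eq:expansion}.

\medskip
\emph{The contribution of $V_\nu$.} On $V_\nu$, the real and imaginary
parts of $\ee^{\ii(t-z_\nu(x))}$ are subanalytic. By Theorem \ref{thm:CM},
the contribution is therefore $\ee^{\ii z_\nu(x)}$ times a constructible
function of $(x,R)$. By Lemma \ref{lem:prep}(\ref{it:exp}), it has the form
\eqref{eq:expansion}, with no oscillating term.

\medskip
\emph{The contribution of $\Omega$.} Each fibre $\Omega_x$ is closed and
avoids the points $z_\nu(x)$. So the functions $\chi_\Omega h_{mj}$ and
$\chi_\Omega a$ are locally bounded in $t$. Apply Lemma \ref{lem:parts} to
each term of \eqref{eq:cm}, with $h=\chi_\Omega h_{mj}$. This gives
$\Gamma_m\in\Cexp(X)$ such that, for every $x$,
\begin{equation}\label{eq:Gamma}
\int_{\Omega_x\cap[-S,S]}c_m(x,t)\,\ee^{\ii t}\dd t
=\Gamma_m(x)+w_{m,x}(S),\qquad w_{m,x}\in\cW.
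\end{equation}

Now fix $x$. By local boundedness and Lemma
\ref{lem:prep}(\ref{it:puiseux}), we have $a(x,t)\le C(1+|t|)^p$ on
$\Omega_x$ for some $C,p\ge1$. Choose a rational number $\varepsilon$ with
$0<\varepsilon<\min(\delta,1/p)$. For large $R$, the inequality
\eqref{eq:G} then holds at every $t\in\Omega_x$ with
$|t|\le R^\varepsilon$. Integrating over these $t$ and using
\eqref{eq:Gamma}, we get
\begin{align*}
\int_{\Omega_x}G(x,R,t)\,\ee^{\ii t}\dd t
={}&\sum_m\Gamma_m(x)m(R)+O(R^{\varepsilon-\delta})\\
&+\sum_mm(R)\,w_{m,x}(R^\varepsilon)
+\int_{\Omega_x\cap\{|t|>R^\varepsilon\}}G(x,R,t)\,\ee^{\ii t}\dd t.
\end{align*}
On the second line, the sum belongs to $\cW$ by Remark \ref{rem:W}, and the
integral belongs to $\cW$ by definition. The functions $\Gamma_m$ were
chosen before $x$ and $\varepsilon$, so this has the form
\eqref{eq:expansion}.
\end{proof}

\begin{cor}\label{cor:means}
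Let $G$ be a kernel over $X\times\RR$. There is $F\in\Cexp(X)$ with the
following property. For every $x\in X$ there are $k,N\ge1$ such that
$M_{k,N}\widehat G(x,\cdot)$ either tends to $F(x)$ or tends to infinity in
modulus.
\end{cor}

\begin{proof}
Let $F$ be the coefficient of the monomial $1$ in \eqref{eq:expansion}.
Given $x$, choose $k$ and $N$ for $w_x$ by Proposition \ref{prop:average}.
Monomials are nondecreasing on $[1,+\infty)$, so
\[
m(R^k)\le M_{k,N}m(R)\le m\bigl((R+N)^k\bigr)=(1+o(1))\,m(R^k).
\]
Averaging \eqref{eq:expansion} therefore gives
\[
M_{k,N}\widehat G(x,\cdot)(R)=\sum_mF_m(x)\,(1+o(1))\,m(R^k)+o(1).
\]
If $F_m(x)=0$ for all $m\ne1$, this tends to $F(x)$. Otherwise the fastest
growing monomial with a nonzero coefficient dominates, and the modulus
tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Take $F$ from Corollary \ref{cor:means}. If $\widehat G(x,R)$ tends to
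$L\in\CC$, then so do all its means $M_{k,N}\widehat G(x,\cdot)$. Hence
$L=F(x)$.
\end{proof}

\section{The Fourier--Plancherel transform}\label{s:plancherel}

Corollary \ref{cor:means} also yields \cite[Theorem 8.3]{CCMRS}. We start
from the same truncation as the original proof, but need no uniform
distribution in families.

\begin{thm}
The Fourier--Plancherel transform maps $\Cexp(\RR^n)\cap L^2(\RR^n)$ onto
itself, where functions that agree almost everywhere are identified.
\end{thm}

\begin{proof}
Let $f\in\Cexp(\RR^n)\cap L^2(\RR^n)$ have transform $\tilde f$. By Theorem
\ref{thm:main} and Lemma \ref{lem:kernel},
\[
\int_{|y|\le R}f(y)\,\ee^{-2\pi\ii x\cdot y}\dd y=\widehat G(x,R)
\]
for some kernel $G$ over $\RR^n\times\RR$. As $R\to+\infty$, these
functions of $x$ tend to $\tilde f$ in $L^2$. By Minkowski's integral
inequality, so do their means $M_{k,N}\widehat G$, taken in the variable
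$R$. For each pair $(k,N)$, the convergence therefore holds almost
everywhere along some sequence of values of $R$. There are countably many
pairs. So for almost every $x$, every mean of $\widehat G(x,\cdot)$ tends
to $\tilde f(x)$ along some sequence. Corollary \ref{cor:means} now gives
$\tilde f=F$ almost everywhere, with $F\in\Cexp(\RR^n)$. The same argument
applies to the inverse transform, which proves surjectivity.
\end{proof}

\end{document}
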